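\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Exa}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{MainThm}{Theorem}

\newcommand{\dfn}{\mathrel{\dot{=}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\GH}{\textup{(GH)}}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

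\title[]{Global hypoellipticity of sums of squares on closed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the globally hypoelliptic real-analytic sums of squares of constant rank on closed orientable three-manifolds, with no assumption of symmetry. Either H\"ormander's condition holds everywhere, or the vector fields span a foliation given by a Diophantine closed $1$-form, or they span a Diophantine linear flow on $\TT^3$. On manifolds such as $\TT^3$ and $S^3$ the assumption on the rank is not needed. The main step is to show that leafwise elliptic operators on a foliation without invariant transverse measure have infinitely many distribution solutions. We also prove that globally hypoelliptic vector fields have zero topological entropy in every dimension.
\end{abstract}

\maketitle

\section*{Introduction}

A sum of squares of real vector fields on a closed manifold may be globally hypoelliptic although H\"ormander's condition~\cite{hormander67} fails at every point. The first example is the square of a Diophantine constant vector field on a torus~\cite{gw72}. Large classes of such operators have been characterized on tori~\cite{hp00,bfp17} and, by Ara\'ujo, Ferra and Ragognette~\cite{afr}, on products $T\times G$ with $G$ a compact Lie group. In these works the operator is invariant under a compact group, and the answer is a Diophantine condition which is read off from a Fourier expansion.

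Much less is known in the absence of symmetry. Greenfield and Wallach~\cite{gw73} conjectured that a single globally hypoelliptic vector field is always conjugate to a Diophantine one on a torus. This was proved in dimension three by Forni, Kocsard and Matsumoto~\cite{forni,kocsard,matsumoto}, using Taubes' solution of the Weinstein conjecture~\cite{taubes}. Versions for the orbitwise Laplacian of an abelian action appear in~\cite{damjanovic,sandfeldt}. For the first order system associated with a nonsingular closed $1$-form, a characterization was begun by Meziani~\cite{meziani} and recently completed in~\cite{adln}.

Here we ask whether brackets and Diophantine conditions are the only sources of global hypoellipticity for sums of squares, and we answer this question for sublaplacians in dimension three. Let $M$ be a closed connected manifold with a smooth positive density $\mu$, let $X_1,\ldots,X_N$ be real vector fields on $M$, and set
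\begin{align} \label{eq:P}
  P &\dfn \sum_{j=1}^N X_j^* X_j ,
\end{align}
the adjoints being taken in $L^2(M,\mu)$. The operators $\Delta_T-\sum_\ell Y_\ell^2$ of~\cite{afr}, where the $Y_\ell$ are skew-symmetric, have this form. We say that $P$ is \emph{globally hypoelliptic}, or \GH, if $u\in\D'(M)$ and $Pu\in\cinfty(M)$ imply $u\in\cinfty(M)$. We write $\lie_x\subset T_xM$ for the space of values at $x$ of the Lie algebra generated by $X_1,\ldots,X_N$.

\begin{MainThm} \label{thm:main}
Let $M$ be a closed, connected, orientable, real-analytic three-manifold and let $X_1,\ldots,X_N$ be real-analytic. Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] the dimension of the span of $X_1(x),\ldots,X_N(x)$ does not depend on $x$;
\item[(b)] the fundamental group of $M$ has subexponential growth.
\end{enumerate}
Then $P$ is globally hypoelliptic if and only if we are in one of these three cases:
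\begin{enumerate}
\item[(i)] $\lie_x=T_xM$ for every $x\in M$;
\item[(ii)] the spaces $\lie_x$ are the tangent planes of a Diophantine foliation of codimension one;
\item[(iii)] a smooth diffeomorphism $M\to\TT^3$ carries the spaces $\lie_x$ to a constant line $\R a$, where $|a\cdot\xi|\geq c|\xi|^{-\rho}$ for some $c,\rho>0$ and all $\xi\in\Z^3\setminus0$.
\end{enumerate}
\end{MainThm}

A co-orientable foliation is \emph{Diophantine} if it is defined by a smooth closed $1$-form whose periods are not well approximable. See Definition~\ref{def:dioph}, which also covers foliations that are not co-orientable. In particular, Theorem~\ref{thm:main} characterizes all the globally hypoelliptic operators~\eqref{eq:P} with analytic vector fields on $\TT^3$ (Corollary~\ref{cor:torus}). It also shows that H\"ormander's condition is necessary for analytic sublaplacians on homology spheres (Corollary~\ref{cor:spheres}).

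Case (iii) is reduced to the theorem of Forni, Kocsard and Matsumoto. The new work concerns orbits of dimension two, and does not require analyticity. Three-manifolds carry many foliations with dense leaves, and most of them have no invariant transverse measure. We must show that none of the latter supports a globally hypoelliptic leafwise Laplacian. The difficulty is that global hypoellipticity gives estimates with an unspecified loss of derivatives, so it is not contradicted by the failure of any one Sobolev estimate. We produce exact solutions instead (Theorem~\ref{thm:kernel}). By a theorem of Deroin and Kleptsyn~\cite{dk}, the normal bundle of such a foliation has a metric whose leafwise curvature has a strict sign. Each transversal derivative twists the operator by this bundle. After many derivatives the twist becomes a Carleman weight, and the operator becomes semi-Fredholm with infinite index.

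This use of~\cite{dk} to produce a curved metric is known, see~\cite{canales,zung}. The weighted estimate rests on the classical commutator identity behind H\"ormander's $L^2$ method~\cite{hormander65}. That curvature along the leaves interacts with transversal regularity is familiar for CR sections on Levi-flat manifolds~\cite{os,adachi}.

Sections~\ref{sec:prelim} and~\ref{sec:results} fix the notation and state our results on smooth foliations. Necessity is proved in Sections~\ref{sec:measure} to~\ref{sec:nomeasure}, sufficiency in Section~\ref{sec:suff}, and Theorem~\ref{thm:main} in Section~\ref{sec:lines}. In Section~\ref{sec:examples} we show, among other things, that a globally hypoelliptic system of vector fields may have a sum of squares which is not globally hypoelliptic. Section~\ref{sec:entropy} proves that globally hypoelliptic vector fields have zero entropy in any dimension.

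\section{Preliminaries} \label{sec:prelim}

From now on $M$ is a closed connected smooth manifold, and all objects are smooth unless we say otherwise. We write $\|\cdot\|$ for the norm of $L^2(M,\mu)$ and
\begin{align*}
  E(u) &\dfn \langle Pu,u\rangle=\sum_{j=1}^N\|X_ju\|^2 .
\end{align*}
A subset of $M$ is \emph{invariant} if it is preserved by the flows of all the $X_j$. We will use twice the following form of the Hahn--Banach theorem.

\begin{Lem} \label{lem:hb}
Let $K$ be a compact space, $V\subset\mathscr{C}^0(K;\R)$ a linear subspace and $g\in\mathscr{C}^0(K;\R)$. If no element of $g+V$ is negative everywhere, then some probability measure $m$ on $K$ annihilates $V$ and satisfies $\int g\,\dd m\geq0$.
\begin{proof}
Separate $g+V$ from the open convex cone of negative functions.
\end{proof}
\end{Lem}

\begin{Lem} \label{lem:gh}
If $P$ is \GH, then:
\begin{enumerate}
\item there are $C,r$ such that $\|u\|_{\mathscr{C}^1}\leq C(\|Pu\|_{\mathscr{C}^r}+\|u\|_{\mathscr{C}^0})$ for all $u\in\cinfty(M)$;
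\item the only closed invariant sets are $\emptyset$ and $M$;
\item the kernel of $P$ in $\D'(M)$ consists of the constants, and $P\cinfty(M)$ is the space of smooth functions of mean zero.
\end{enumerate}
Conversely, if $P\cinfty(M)$ contains every smooth function of mean zero, then $P$ is \GH.
\begin{proof}
The closed graph theorem gives the estimate in (1), with any $\mathscr{C}^k$ norm on the left and $r=r(k)$. It is standard that these estimates make $P\cinfty(M)$ closed, see~\cite[Theorem~3.5]{afr2}.

Suppose that there is a closed invariant set other than $\emptyset$ and $M$. Its boundary $K$ is nonempty, invariant and nowhere dense. At a point where a real function $v$ attains its maximum over $K$ we have $X_jv=0$ and $X_j^2v\leq0$, hence $Pv\geq0$. By Lemma~\ref{lem:hb}, some probability measure on $K$ annihilates $P\cinfty(M)$. It is a solution of $Pu=0$ which is not smooth. This proves (2).

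If $Pu=0$ then $u$ is smooth and $E(u)=0$. The level sets of $u$ are then invariant, so $u$ is constant. Since $P$ is real and symmetric with closed range, (3) follows.

For the converse, let $Pu$ be smooth. It has mean zero, so $Pu=Pv$ with $v$ smooth. Then $u-v$ annihilates every smooth function of mean zero, and is constant.
\end{proof}
\end{Lem}

\subsection{Foliations of codimension one} \label{sec:foliations}

Let $\F$ be a foliation of $M$ of codimension one. A differential operator is \emph{leafwise} if it belongs to the algebra generated by functions and vector fields tangent to $\F$. We denote by $\dd_\F$ the leafwise differential, and by $\|w\|_{(m)}$ the $L^2$ norm over $M$ of the leafwise derivatives of $w$ of order at most $m$. An \emph{invariant transverse measure} is a nonzero measure on transversals which is finite on compact sets and preserved by holonomy.

Let $\hat M\to M$ be the double cover formed by the co-orientations of $\F$, and let $\iota$ be its deck transformation. If $\F$ is co-orientable, $\hat M$ is just two copies of $M$. We identify functions on $M$ with even functions on $\hat M$, and we lift $\F$, $\mu$ and differential operators without changing their names.

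A \emph{defining form} is a nowhere vanishing real $1$-form $\alpha$ on $\hat M$ with kernel $T\F$ and $\iota^*\alpha=-\alpha$. Given $\alpha$, we choose a vector field $Z$ with $\alpha(Z)=1$ and $\iota_*Z=-Z$, and we call $\psi_t$ its flow. In a foliation chart $(y,x)$, whose plaques are the level sets of $x$, we have, after changing the sign of $x$ if necessary,
\begin{align} \label{eq:chart}
  \alpha=e^{\varphi}\,\dd x,\qquad Z=e^{-\varphi}\del_x+Y_0,
\end{align}
with $Y_0$ tangent to $\F$. A change of chart adds to $\varphi$ a function of $x$. Hence
\begin{align*}
  \beta &\dfn \dd_\F\varphi
\end{align*}
is a well defined closed leafwise $1$-form, and it descends to $M$. The form $\alpha$ is closed if and only if $\beta=0$. Replacing $\alpha$ by $e^v\alpha$, with $v\in\cinfty(M;\R)$, adds $\dd_\F v$ to $\beta$.

For a leafwise operator $A$ and $s\in\R$, the operator
\begin{align*}
  A_s &\dfn e^{-s\varphi}Ae^{s\varphi}
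\end{align*}
is also independent of the chart. It has the same principal symbol as $A$, and $Y_s=Y+s\beta(Y)$ for a vector field $Y$. From~\eqref{eq:chart} we get
\begin{align} \label{eq:comm}
  ZA=A_1Z+A',\qquad A'=e^{-\varphi}[\del_x,A]+Y_0A-A_1Y_0 ,
\end{align}
where $A'$ is leafwise and has order at most that of $A$.

\begin{Def} \label{def:dioph}
The foliation $\F$ is \emph{Diophantine} if it has a closed defining form $\omega$ such that, for some $c,\rho>0$,
\begin{align} \label{eq:dioph}
  \dist\big(\tau[\omega],H^1(\hat M;\Z)\big)\geq c\,\tau^{-\rho},\qquad\forall\tau\geq1 .
\end{align}
Here $\tau$ is real, and $H^1(\hat M;\Z)$ is viewed as a lattice in $H^1(\hat M;\R)$.
\end{Def}

In other words, if $a_1,\ldots,a_b$ generate the group of periods of $\omega$, then $\max_i\dist(\tau a_i,\Z)$ is bounded below by a negative power of $\tau$. When $1$ is a period, this says that the periods are neither all rational nor simultaneously Liouville.

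\section{Sublaplacians tangent to a foliation} \label{sec:results}

Let $\F$ have codimension one. We say that $X_1,\ldots,X_N$ \emph{generate} $\F$ if $\lie_x=T_x\F$ for every $x$. We say that they \emph{span} $\F$ if, moreover, no brackets are needed, that is, if $P$ is elliptic along the leaves.

\subsection{Main results}

Our characterization for smooth vector fields is the following.

\begin{Thm} \label{thm:foliated}
Suppose that $X_1,\ldots,X_N$ generate a foliation $\F$ of codimension one, and that at least one of the following holds:
\begin{enumerate}
\item $\F$ has an invariant transverse measure;
\item $\dim M=3$ and $X_1,\ldots,X_N$ span $\F$.
\end{enumerate}
Then $P$ is \GH{} if and only if $\F$ is Diophantine.
\end{Thm}

Thus the answer depends neither on the vector fields nor on $\mu$. Notice that in (1) the measure may be singular, and $\dim M$ is arbitrary. Case (2) is reduced to case (1) by the next result, in which no symmetry or positivity is required of the lower order terms.

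\begin{Thm} \label{thm:kernel}
Let $\F$ be a foliation of codimension one of a closed three-manifold $M$, with no invariant transverse measure. Let $Q$ be a leafwise operator of second order, with smooth complex coefficients, whose principal symbol is real and positive definite on $T^*\F$. Then the kernel of $Q$ in $\D'(M)$ has infinite dimension.
\end{Thm}

For a single vector field we have a restriction which holds in every dimension.

\begin{Thm} \label{thm:entropy}
Let $X$ be a globally hypoelliptic real vector field on a closed, connected, orientable manifold. There are $C,A>0$ such that, for $T\geq1$ and $0<\epsilon\leq1$, every $(T,\epsilon)$-separated set for the flow of $X$ has at most $C(T/\epsilon)^A$ points. In particular, the flow has zero topological entropy.
\end{Thm}

In dimension three the vanishing of the entropy follows from Katok's theorem on periodic orbits~\cite{katok}. We know of no earlier proof in higher dimension.

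\section{Consequences of the existence of an invariant measure} \label{sec:measure}

In this section $X_1,\ldots,X_N$ generate $\F$ and $P$ is \GH. By Lemma~\ref{lem:gh}, every leaf is dense.

\begin{Lem} \label{lem:approx}
Suppose that $\F$ has an invariant transverse measure $\nu$, and let $\alpha$ be any defining form. Then $\beta$ is a uniform limit of forms $\dd_\F v_\delta$, where $v_\delta$ and $\dd_\F v_\delta$ are continuous on $M$.
\begin{proof}
As the leaves are dense, $\nu$ has full support and no atoms. For small $\delta>0$ and $p\in\hat M$, there is therefore a unique $t_\delta(p)>0$ such that the orbit of $Z$ from $p$ to $\psi_{t_\delta(p)}(p)$ has measure $\delta$. The function $t_\delta$ is continuous, and tends to zero uniformly as $\delta\to0$.

In a chart, $\nu$ is a measure in the variable $x$. Hence $x(\psi_{t_\delta(p)}(p))$ depends only on $x(p)$. By the implicit function theorem $t_\delta$ is smooth on each plaque, and for $Y$ tangent to $\F$ we have
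\begin{align*}
  Y(x\circ\psi_t)(p)+e^{-\varphi(\psi_t(p))}\,Yt_\delta(p)=0\qquad\text{at }t=t_\delta(p).
\end{align*}
Since $x\circ\psi_t=x+te^{-\varphi}+O(t^2)$ in $\mathscr{C}^1$, the first term is $-te^{-\varphi}\beta(Y)+O(t^2)$. Thus $Y\log t_\delta$ is continuous and equals $\beta(Y)+O(t_\delta)$. We take for $v_\delta$ the even part of $\log t_\delta$.
\end{proof}
\end{Lem}

\begin{Prop} \label{prop:nec}
If $P$ is \GH{} and $\F$ has an invariant transverse measure, then $\F$ is Diophantine.
\begin{proof}
Start with any defining form $\alpha$. The function $\sum_jX_j^*(\beta(X_j))$ has mean zero, so by Lemma~\ref{lem:gh} it equals $Pv$ for a real $v\in\cinfty(M)$. After replacing $\alpha$ by $e^{-v}\alpha$ we have $\sum_jX_j^*(\beta(X_j))=0$. Lemma~\ref{lem:approx}, applied to the new form, and an integration by parts along the leaves give
\begin{align*}
  \sum_j\|\beta(X_j)\|^2=\lim_{\delta\to0}\sum_j\langle X_jv_\delta,\beta(X_j)\rangle=0 .
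\end{align*}
Being closed, $\beta$ also vanishes on all the brackets of the $X_j$. So $\beta=0$, and $\omega\dfn\alpha$ is closed.

Suppose that~\eqref{eq:dioph} fails for all $c,\rho$. We then find $\tau_k\to\infty$ and integral classes $m_k$ with $|\tau_k[\omega]-m_k|\leq\tau_k^{-k}$. (If the values of $\tau$ violating~\eqref{eq:dioph} accumulate at a finite point, some $\tau[\omega]$ is integral, and we use its multiples.) The integral class $m_k+\iota^*m_k$ tends to zero, so it vanishes for large $k$. Using fixed closed forms representing a basis of cohomology, and taking odd parts, we can represent $m_k$ by a closed form $\eta_k$ with
\begin{align*}
  \iota^*\eta_k=-\eta_k,\qquad \eta_k-\tau_k\omega=O(\tau_k^{-k})\ \text{ in }\cinfty .
\end{align*}
There is a function $e_k$ of modulus one on $\hat M$ with $\dd e_k=2\pi ie_k\eta_k$. The product $e_k\cdot(e_k\circ\iota)$ is constant, and we normalize it to be $1$. Then $u_k\dfn\operatorname{Re}e_k$ is a function on $M$, bounded by $1$. Since $\omega(X_j)=0$, we have $\|Pu_k\|_{\mathscr{C}^r}\leq C_r\tau_k^{r-k}$. On the other hand, the argument of $e_k$ increases at the rate $2\pi\tau_k+o(1)$ along the orbits of $Z$, so $\|u_k\|_{\mathscr{C}^1}\to\infty$. This contradicts Lemma~\ref{lem:gh}(1).
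\end{proof}
\end{Prop}

\section{Interlude: weighted estimates on two-dimensional leaves} \label{sec:carleman}

In this section and the next, $M$, $\F$ and $Q$ are as in Theorem~\ref{thm:kernel}. The principal symbol of $Q$ defines a metric on the leaves. We write $\dv$ and $\Delta=\dv\dd_\F$ for the corresponding leafwise divergence and Laplacian, so that $Q+\Delta$ has order at most one.

A probability measure $m$ on $M$ is \emph{harmonic} if $\int\Delta v\,\dd m=0$ for all $v\in\cinfty(M)$. The \emph{Lyapunov exponent} of an ergodic harmonic measure is the almost sure exponential growth rate of the derivative of the holonomy along leafwise Brownian paths. It equals $\int\dv\beta\,\dd m$, see~\cite{candel}. We will use the following theorem.

\begin{Thm}[{Deroin--Kleptsyn~\cite[Theorems~1.1 and~B]{dk}}] \label{thm:dk}
If a foliation of codimension one of a closed manifold has no invariant transverse measure, then every harmonic measure is a convex combination of finitely many ergodic ones, each with negative Lyapunov exponent.
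\end{Thm}

So $\int\dv\beta\,\dd m<0$ for every harmonic $m$. By Lemma~\ref{lem:hb}, there is $v\in\cinfty(M;\R)$ such that $\dv\beta+\Delta v<0$ everywhere (compare~\cite{canales,zung}). Replacing $\alpha$ by $e^v\alpha$, we assume from now on that
\begin{align} \label{eq:super}
  \Delta\varphi=\dv\beta\leq-\kappa<0\quad\text{on }M .
\end{align}
In this section the constants do not depend on $s$.

\begin{Lem} \label{lem:first}
Let $e_1,e_2$ be an orthonormal frame of $T\F$ near a compact set $K$, and let $L\dfn e_1+ie_2$. For $s$ large,
\begin{align*}
  s\|w\|^2\leq C\|L_sw\|^2\qquad\text{for all smooth $w$ supported in }K .
\end{align*}
\begin{proof}
Write $[e_1,e_2]=c_1e_1+c_2e_2$ and $c\dfn c_2+ic_1$. Then $\Delta=e_1^2+e_2^2-c_2e_1+c_1e_2$, and therefore
\begin{align} \label{eq:frame}
  [\bar L,L]=cL-\bar c\bar L,\qquad \bar LL+L\bar L-cL-\bar c\bar L=2\Delta .
\end{align}
With $B\dfn L\varphi$ we have $L_s=L+sB$ and $(L_s)^*=-\bar L+s\bar B+b$, where the function $b$ is independent of $s$. Hence
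\begin{align*}
  [(L_s)^*,L_s]=-cL+\bar c\bar L-s(\bar LB+L\bar B)-Lb .
\end{align*}
In the first two terms substitute $L=L_s-sB$ and $\bar L=-(L_s)^*+s\bar B+b$. By~\eqref{eq:frame},
\begin{align*}
  [(L_s)^*,L_s]=-2s\Delta\varphi-cL_s-\bar c(L_s)^*+\bar cb-Lb .
\end{align*}
Using~\eqref{eq:super} we obtain
\begin{align*}
  \|L_sw\|^2\geq\|(L_s)^*w\|^2+2\kappa s\|w\|^2-C\|w\|\big(\|L_sw\|+\|(L_s)^*w\|+\|w\|\big),
\end{align*}
and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}
\end{Lem}

\begin{Prop} \label{prop:carleman}
There is $C_0$ such that $s\|w\|\leq C_0\|Q_sw\|$ for all $w\in\cinfty(M)$ and all large $s$.
\begin{proof}
Let $\dd_sw\dfn\dd_\F w+sw\beta$. In the domain of a frame, $2|\dd_sw|^2=|L_sw|^2+|\bar L_sw|^2$, where $\bar L_s\dfn(\bar L)_s$. Lemma~\ref{lem:first} also applies to $\bar L$, which comes from the frame $e_1,-e_2$. Both $Q+\bar LL$ and $Q+L\bar L$ are combinations of $L$, $\bar L$ and $1$ with smooth coefficients. Conjugating by $e^{s\varphi}$, we get
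\begin{align*}
  |\bar L_sL_sw|+|L_s\bar L_sw|\leq C\big(|Q_sw|+|\dd_sw|+|w|\big).
\end{align*}
Take finitely many cutoff functions $\chi$, each supported in the domain of a frame, whose squares add up to $1$. Their commutators with $L_s$ and $\bar L_s$ are functions independent of $s$. We apply Lemma~\ref{lem:first} to $\chi w$ and $\chi\bar L_sw$ with the field $L$, and to $\chi L_sw$ with the field $\bar L$. Summing over $\chi$ gives
\begin{align*}
  s\|w\|^2\leq C\big(\|\dd_sw\|^2+\|w\|^2\big),\qquad s\|\dd_sw\|^2\leq C\big(\|Q_sw\|^2+\|\dd_sw\|^2+\|w\|^2\big).
\end{align*}
For $s$ large these yield $s^2\|w\|^2\leq Cs\|\dd_sw\|^2\leq C\|Q_sw\|^2$.
\end{proof}
\end{Prop}

The adjoint of $Q_s$ satisfies no such estimate.

\begin{Lem} \label{lem:quasimode}
There is $C_1$ such that, for every large $s$, some smooth function $v$ supported in a foliation chart satisfies $\|v\|=1$ and $\|(Q_s)^*v\|\leq C_1\sqrt s$.
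\begin{proof}
We have $(Q_s)^*=e^{s\varphi}Q^*e^{-s\varphi}$, and $Q^*$ is leafwise with the same principal symbol as $Q$. Choose a chart $(z,x)$ in which $z$ is an isothermal coordinate on the plaque $x=0$. On this plaque
\begin{align*}
  Q^*=-\varrho\,\del_z\del_{\bar z}+a\,\del_z+a'\del_{\bar z}+a'',\qquad\varrho>0 .
\end{align*}
By~\eqref{eq:super} there are a holomorphic polynomial $\Psi$ and $\kappa_0>0$ with
\begin{align*}
  \varphi(z,0)+\operatorname{Re}\Psi(z)=-\kappa_0|z|^2+O(|z|^3).
\end{align*}
Let $k\dfn a(0)/\varrho(0)$ and $U\dfn e^{s\Psi(z)+k\bar z}$. Then
\begin{align*}
  Q^*U=\big(s\Psi'(a-\varrho k)+a'k+a''\big)U=O(s|z|+1)\,U .
\end{align*}
On a small fixed disc, $|e^{s\varphi}U|$ lies between constant multiples of $e^{-2\kappa_0s|z|^2}$ and $e^{-\kappa_0s|z|^2/2}$. Let $\chi$ be a cutoff supported in this disc and equal to $1$ near $0$, and let $v_0(z)\dfn\chi(z)e^{s\varphi(z,0)}U(z)$. The terms in $(Q_s)^*v_0$ that contain derivatives of $\chi$ are exponentially small. Hence $\|(Q_s)^*v_0\|\leq C\sqrt s\,\|v_0\|$ in $L^2$ of the plaque $x=0$.

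For fixed $s$ the same bound holds, with $2C$, on all plaques with $|x|$ small, by continuity of the coefficients. We take $v=v_0(z)\theta(x)$, where $\theta$ has sufficiently small support and is suitably normalized.
\end{proof}
\end{Lem}

\section{Foliations without invariant measures} \label{sec:nomeasure}

We now turn the estimates for $Q_s$ into information on $Q$ itself. For $w\in\cinfty(M)$ and an integer $j\geq0$, set
\begin{align*}
  \|w\|_{W^j}^2\dfn\sum_{i\leq j}\|Z^iw\|^2,\qquad\|w\|_{H_\F^{j}}^2\dfn\sum_{i\leq j}\|Z^iw\|_{(2)}^2 ,
\end{align*}
the norms on the right being computed on $\hat M$. We denote by $W^j$ and $H_\F^j$ the completions of $\cinfty(M)$. By Rellich's theorem the natural map $H_\F^j\to W^{j-1}$ is compact: for $i<j$, all the first derivatives of $Z^iw$ are bounded in $L^2$ by $\|w\|_{H^j_\F}$.

Iterating~\eqref{eq:comm} gives
\begin{align*}
  Z^jQ=Q_jZ^j+\sum_{i<j}R_{ji}Z^i ,
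\end{align*}
with $R_{ji}$ leafwise of order at most two. Hence $Q:H_\F^j\to W^j$ is bounded, and
\begin{align} \label{eq:top}
  \|Q_jZ^jw-Z^jQw\|\leq C_j\|w\|_{H_\F^{j-1}} .
\end{align}
Each $Q_j$ is elliptic along the leaves. The interior estimate on plaques, integrated in $x$, reads $\|h\|_{(2)}\leq C_j(\|Q_jh\|+\|h\|)$. By~\eqref{eq:top} and induction on $j$,
\begin{align} \label{eq:ell}
  \|w\|_{H_\F^j}\leq C_j\big(\|Qw\|_{W^j}+\|w\|_{W^j}\big).
\end{align}

\begin{Prop} \label{prop:index}
For every large even integer $s$, the range of $Q:H_\F^s\to W^s$ is closed and has infinite codimension.
\begin{proof}
Fix an even $s>(C_0C_1)^2$ to which Proposition~\ref{prop:carleman} and Lemma~\ref{lem:quasimode} apply. Since $s$ is even, $Z^s$ acts on functions on $M$. By Proposition~\ref{prop:carleman}, \eqref{eq:top} and~\eqref{eq:ell} with $j=s-1$,
\begin{align*}
  \|Z^sw\|\leq C\big(\|Qw\|_{W^s}+\|w\|_{W^{s-1}}\big).
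\end{align*}
Together with~\eqref{eq:ell} for $j=s$, this gives
\begin{align*}
  \|w\|_{H_\F^s}\leq C\big(\|Qw\|_{W^s}+\|w\|_{W^{s-1}}\big).
\end{align*}
The last term is compact, so the range is closed.

Suppose that its codimension is finite. Let $v$ be given by Lemma~\ref{lem:quasimode}, and in its chart define
\begin{align*}
  f_\tau\dfn(i\tau e^{-\varphi})^{-s}e^{i\tau x}v,\qquad\tau\to\infty .
\end{align*}
By~\eqref{eq:chart}, we have $\|f_\tau\|_{W^{s-1}}\to0$ and $Z^sf_\tau=e^{i\tau x}v+o(1)$ in $L^2$. Thus $f_\tau\to0$ weakly in $W^s$, and its projection on the orthogonal complement of the range tends to zero in norm. Applying a bounded right inverse of $Q$ to the other component, we find $w_\tau\in H_\F^s$ such that
\begin{align*}
  \|Qw_\tau-f_\tau\|_{W^s}\to0,\qquad w_\tau\to0\text{ weakly in }H_\F^s .
\end{align*}
By compactness $\|w_\tau\|_{W^{s-1}}\to0$. Also $\|Qw_\tau\|_{W^{s-1}}\to0$, so~\eqref{eq:ell} gives $\|w_\tau\|_{H_\F^{s-1}}\to0$. It follows from~\eqref{eq:top} that $h_\tau\dfn Z^sw_\tau$ satisfies
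\begin{align*}
  Q_sh_\tau=e^{i\tau x}v+o(1)\quad\text{in }L^2(M).
\end{align*}
Proposition~\ref{prop:carleman}, extended by density, shows that $\|h_\tau\|\leq(C_0/s)(1+o(1))$. Since $e^{i\tau x}$ commutes with leafwise operators,
\begin{align*}
  1+o(1)=|\langle Q_sh_\tau,e^{i\tau x}v\rangle|=|\langle h_\tau,e^{i\tau x}(Q_s)^*v\rangle|\leq\frac{C_0C_1}{\sqrt s}\,(1+o(1)).
\end{align*}
This contradicts the choice of $s$.
\end{proof}
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The transpose ${}^tQ$ satisfies the same hypotheses as $Q$. By Proposition~\ref{prop:index}, infinitely many linearly independent continuous functionals on $W^s$ vanish on ${}^tQ\,\cinfty(M)$. As $\cinfty(M)$ is dense in $W^s$, they are linearly independent distributions, and they solve $Qu=0$.
\end{proof}

\section{Sufficiency for Diophantine foliations} \label{sec:suff}

\begin{Prop} \label{prop:suff}
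If $X_1,\ldots,X_N$ generate a Diophantine foliation, then $P$ is \GH.
\end{Prop}

It is enough to prove this on a component of $\hat M$, so we assume that $\omega$ is a closed form on $M$. We take $\alpha=\omega$. The flow $\psi_t$ then preserves $\omega$ and $\F$, although in general it does not preserve $P$. It identifies the universal cover of $M$ with $\Lambda\times\R$, where $\Lambda$ is a connected manifold, $\omega=\dd t$ and $Z=\del_t$. The deck transformations have the form $(y,t)\mapsto(\gamma(y),t+a)$, and $a$ runs through the periods of $\omega$. We fix a smooth positive density $\dd y$ on $\Lambda$.

\begin{Lem} \label{lem:poincare}
Let $K\subset\Lambda$ and $I\subset\R$ be compact. There are a compact set $K'\subset\Lambda$ and $C>0$ such that, for all smooth $w$ and all $t\in I$,
\begin{align*}
  \int_{K\times K}|w(y,t)-w(y',t)|^2\,\dd y\,\dd y'\leq C\sum_j\int_{K'}|X_jw(y,t)|^2\,\dd y .
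\end{align*}
\begin{proof}
Fix $(y_0,t_0)$. By the orbit theorem~\cite{sussmann}, there are a composition of flows $\Phi_\sigma=e^{\sigma_1X_{j_1}}\circ\cdots\circ e^{\sigma_qX_{j_q}}$ and a value $\sigma^0$ with the following properties: $\Phi_{\sigma^0}$ fixes $(y_0,t_0)$, and $\sigma\mapsto\Phi_\sigma(y_0,t_0)$ is a submersion into the leaf at $\sigma^0$. Let $\Sigma$ be a small ball about $\sigma^0$. For a small neighborhood $U$ of $y_0$, for $y\in U$ and for $t$ near $t_0$, the image of Lebesgue measure on $\Sigma$ under $\sigma\mapsto\Phi_\sigma(y,t)$ dominates a fixed multiple of $\dd y'$ on $U$. Integrating along the flows, we can bound $\int_U|w\circ\Phi_\sigma-w|^2\dd y$ by the right-hand side of the claim, uniformly for $\sigma\in\Sigma$. Integration in $\sigma$ proves the claim for $U$ and $t$ near $t_0$. The general case follows from compactness, by using chains of overlapping sets $U$.
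\end{proof}
\end{Lem}

The arithmetic condition enters only through the next inequality.

\begin{Lem} \label{lem:small}
There are $C,r$ such that, for all $v,g\in\cinfty(M)$ with $g$ of mean zero,
\begin{align} \label{eq:small}
  \Big|\int_Mvg\,\dd\mu\Big|\leq C\|g\|_{\mathscr{C}^r}E(v)^{1/2}.
\end{align}
\begin{proof}
Let $V(t)\dfn\int v(y,t)\chi(y)\,\dd y$, where $\chi\in\cinfty_c(\Lambda)$ has integral $1$. By Lemma~\ref{lem:poincare},
\begin{align} \label{eq:vV}
  \|v-V\|_{L^2(K\times I)}\leq C_{K,I}E(v)^{1/2}
\end{align}
for all compact $K$ and $I$. Since $v$ is invariant under deck transformations, it follows that
\begin{align*}
  \|V(\cdot+a)-V\|_{L^2(I)}\leq C_{a,I}E(v)^{1/2}
\end{align*}
for each period $a$. Fix a period $a_0>0$, and let $V_0$ be the $a_0$-periodic function equal to $V$ on $[0,a_0)$. Then both inequalities hold with $V_0$ in place of $V$. We apply the second one to generators $a_1,\ldots,a_b$ of the periods. Condition~\eqref{eq:dioph} implies that $\max_i|e^{2\pi\sqrt{-1}\,na_i/a_0}-1|\geq c|n|^{-\rho}$ for all integers $n\neq0$. So the Fourier coefficients of $V_0$ satisfy
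\begin{align} \label{eq:fourier}
  \sum_{n\neq0}|n|^{-2\rho}|\hat V_0(n)|^2\leq CE(v).
\end{align}

Using a fixed partition of unity, lift $g\mu$ to a density $G\,\dd y\,\dd t$ with support in a fixed compact subset of $\Lambda\times\R$. Set $G_0(t)\dfn\int G(y,t)\,\dd y$. By~\eqref{eq:vV},
\begin{align*}
  \int_Mvg\,\dd\mu=\int_\R V_0G_0\,\dd t+O\big(\|g\|_{\mathscr{C}^0}E(v)^{1/2}\big).
\end{align*}
The $a_0$-periodization of $G_0$ has mean zero, and its $\mathscr{C}^r$ norm is at most $C\|g\|_{\mathscr{C}^r}$. Now~\eqref{eq:small} follows from~\eqref{eq:fourier} with any integer $r\geq\rho$.
\end{proof}
\end{Lem}

We need two more estimates. First, a vector field $Y$ tangent to $\F$ is a combination of brackets of the $X_j$ of bounded length. Hence $Y=\sum_jA_jX_j$, with $A_j$ leafwise of order at most a fixed $m_0$, and
\begin{align} \label{eq:dual}
  \Big|\int_M(Yv)g\,\dd\mu\Big|\leq C_Y\|g\|_{(m_0)}E(v)^{1/2}.
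\end{align}
Second, H\"ormander's theorem~\cite{hormander67} applies on each plaque. For concentric balls $B\Subset B'$ it gives
\begin{align} \label{eq:horm}
  \|w\|_{H^m(B)}\leq C_m\big(\|(P+\epsilon)w\|_{H^m(B')}+\|w\|_{L^2(B')}\big)
\end{align}
whenever the right-hand side is finite. The constants are uniform in the plaque and in $\epsilon\in[0,1]$, because they depend only on bounds for the coefficients and for the bracket condition (see also~\cite{kordyukov}). Apply~\eqref{eq:horm} to $w$ minus its mean over $B'$, use Lemma~\ref{lem:poincare} and integrate over the plaques. With $E_\epsilon(w)\dfn E(w)+\epsilon\|w\|^2$, we obtain
\begin{align} \label{eq:sub}
  \|\dd_\F w\|_{(m)}\leq C_m\big(\|(P+\epsilon)w\|_{(m+1)}+E_\epsilon(w)^{1/2}\big),\qquad w\in\cinfty(M).
\end{align}

\begin{Lem} \label{lem:resolvent}
For $\epsilon\in(0,1]$ and $f\in\cinfty(M)$, the equation $(P+\epsilon)u=f$ has a smooth solution.
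\begin{proof}
Let $\mathcal H$ be the Fr\'echet space of functions for which all the norms $\|\cdot\|_{(m)}$ are finite. For $f\in\mathcal H$, the Lax--Milgram lemma gives a solution $u$ with $\|u\|\leq\|f\|/\epsilon$. It solves the equation on almost every plaque, so $u\in\mathcal H$ by~\eqref{eq:horm}. Integration by parts shows that it is unique in $\mathcal H$. Thus $R\dfn(P+\epsilon)^{-1}$ is continuous on $\mathcal H$.

The operators $T_tw\dfn w\circ\psi_t$, $|t|\leq1$, are equicontinuous on $\mathcal H$, and hence so are $R(t)\dfn T_tRT_{-t}$. Moreover $P(t)\dfn T_tPT_{-t}$ is a smooth family of leafwise operators, and
\begin{align*}
  R(t)-R(t')=R(t)\big(P(t')-P(t)\big)R(t').
\end{align*}
For smooth $f$, it follows that $T_tu=R(t)T_tf$ is a smooth function of $t$ with values in $\mathcal H$. So $Z^ku\in\mathcal H$ for every $k$, and $u$ is smooth.
\end{proof}
\end{Lem}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
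By Lemma~\ref{lem:gh} it suffices to solve $Pu=f$ in $\cinfty(M)$ for each real smooth $f$ of mean zero. Let $u_\epsilon$ be the real solution given by Lemma~\ref{lem:resolvent}. It has mean zero. Set $w_k\dfn Z^ku_\epsilon$. We prove by induction on $k$ that
\begin{align} \label{eq:claim}
  E_\epsilon(w_k)\ \text{ and }\ \|\dd_\F w_k\|_{(m)}\ \text{ are bounded uniformly in }\epsilon,\text{ for every }m .
\end{align}

Let $\mathcal A(\dd u,\dd v)\dfn\sum_j(X_ju)(X_jv)\,\mu$, a bilinear form on leafwise covectors with values in densities. Its Lie derivatives $\mathcal L_Z^i\mathcal A$ are of the same type, because $\psi_t$ preserves $\F$. Pull back the weak form of the equation by $\psi_t$ and differentiate $k$ times at $t=0$. For every smooth $v$ we get
\begin{align*}
  \sum_{i=0}^k\binom ki\int_M\Big((\mathcal L_Z^{k-i}\mathcal A)(\dd w_i,\dd v)+\epsilon\,w_iv\,\mathcal L_Z^{k-i}\mu\Big)=\int_Mv\,\mathcal L_Z^k(f\mu).
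\end{align*}
Take $v=w_k$. The term with $i=k$ is $E_\epsilon(w_k)$. By~\eqref{eq:dual} and the induction hypothesis, the terms with $i<k$ are $O(E_\epsilon(w_k)^{1/2})$. The density $\mathcal L_Z^k(f\mu)$ has integral zero, so the right-hand side has the same bound by~\eqref{eq:small}. Therefore $E_\epsilon(w_k)$ is bounded. Next,
\begin{align*}
  (P+\epsilon)w_k=Z^kf-\sum_{i<k}\binom ki(\operatorname{ad}_Z^{k-i}P)\,w_i .
\end{align*}
The operators $\operatorname{ad}_Z^{k-i}P$ are leafwise and annihilate constants. By the induction hypothesis the right-hand side is bounded in every norm $\|\cdot\|_{(m)}$, and~\eqref{eq:sub} completes the proof of~\eqref{eq:claim}.

For $k\geq1$ the function $(Z^*)^k1$ has mean zero, so $\int w_k\,\dd\mu=\int u_\epsilon\,(Z^*)^k1\,\dd\mu$ is bounded by~\eqref{eq:small}. Another use of~\eqref{eq:small} shows that each $w_k$ is bounded in the dual of $\mathscr{C}^r(M)$, with $r$ independent of $k$. Every differential operator is a sum of terms $AZ^k$ with $A$ leafwise. In view of~\eqref{eq:claim}, each derivative of $u_\epsilon$ is thus bounded in one fixed Sobolev space of negative order. Hence $(u_\epsilon)$ is bounded in $\cinfty(M)$, and any limit point as $\epsilon\to0$ solves $Pu=f$.
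\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foliated}]
Sufficiency is Proposition~\ref{prop:suff}. Suppose that $P$ is \GH. Its kernel consists of constants, so in case (2) Theorem~\ref{thm:kernel} shows that $\F$ has an invariant transverse measure. In both cases Proposition~\ref{prop:nec} applies.
\end{proof}

\section{Line fields and the proof of the classification} \label{sec:lines}

We recall two published results on a real vector field $X$ on a closed, connected, orientable manifold. First, $X$ is \GH{} if and only if it preserves a smooth probability measure and every smooth function of mean zero has the form $Xu$ with $u$ smooth~\cite{chenchi,forni}. Second, in dimension three such a field is smoothly conjugate to a constant Diophantine vector field on $\TT^3$~\cite{forni,kocsard,matsumoto}.

\begin{Prop} \label{prop:lines}
Let $M$ be an orientable three-manifold on which $X_1,\ldots,X_N$ span a line field. Then $P$ is \GH{} if and only if case \textup{(iii)} of Theorem~\ref{thm:main} holds.
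\begin{proof}
Suppose first that the line field is orientable. Then $P=X^*X$ for a nowhere vanishing field $X$. If $P$ is \GH{} then so is $X$, which gives (iii). Conversely, if (iii) holds then $P=g_1X_0\,g_2X_0$, where $X_0$ is a constant Diophantine field and $g_1,g_2$ are smooth functions with no zeros. So $P$ is \GH.

It remains to show that $P$ is not \GH{} when the line field is not orientable. Suppose that it is. On the connected double cover $M'$ which orients the line field, with deck transformation $\iota'$, we have $P=X^*X$ with $\iota'_*X=-X$. Let $g$ be a real odd function on $M'$. Then $X^*g$ is even with mean zero, so $X^*g=X^*Xu$ for an even $u$, by Lemma~\ref{lem:gh}. The function $h\dfn g-Xu$ is odd, and therefore vanishes somewhere. Since $X^*h=0$, its zero set is invariant under the flow. By Lemma~\ref{lem:gh}(2), $h=0$. Thus every odd function lies in the range of $X$.

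In particular $\dv_\mu X=-Xv$ for an even $v$, and $X$ preserves $e^v\mu$. If $f$ is even and $\int fe^v\dd\mu=0$, then $e^vf=X^*Xu$ for some $u$, which means that $f=-X(e^{-v}Xu)$. So every function of mean zero for $e^v\mu$ lies in the range of $X$, and $X$ is \GH. We may then assume that $M'=\TT^3$ and that $X=a$ is constant and Diophantine. Now $\iota'(ta)=\iota'(0)-ta$ for all $t$, so $\iota'(p)=\iota'(0)-p$ by density. This map has fixed points, which is absurd.
\end{proof}
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three conditions are sufficient, by H\"ormander's theorem and Propositions~\ref{prop:suff} and~\ref{prop:lines}.

Suppose that $P$ is \GH. By Nagano's theorem~\cite{nagano}, $\dim\lie_x$ is constant along the flows of the $X_j$. The set where it is smallest is therefore closed and invariant. By Lemma~\ref{lem:gh}, $\dim\lie_x$ is a constant $d$, and the $X_j$ have no common zero. If $d=3$ we have (i). If $d=1$, Proposition~\ref{prop:lines} gives (iii).

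Let $d=2$, so that the $X_j$ generate an analytic foliation $\F$ of codimension one. Under (a) they span $\F$, since a line field is involutive. Then (ii) follows from Theorem~\ref{thm:foliated}(2).

Under (b) we pass to a component of $\hat M$. By Haefliger's theorem~\cite{haefliger}, an analytic foliation of codimension one has no null-homotopic closed transversal. Plante~\cite{plante} proved that the growth of the leaves is then dominated by that of the fundamental group, and that a leaf of subexponential growth yields an invariant transverse measure. Adding to this measure its image under $\iota$, we obtain one on $M$. Then (ii) follows from Theorem~\ref{thm:foliated}(1).
\end{proof}

\section{Remarks and examples} \label{sec:examples}

We begin with the torus. No condition on the rank is needed, and the coefficients may depend on all the variables.

\begin{Cor} \label{cor:torus}
Let $X_1,\ldots,X_N$ be real-analytic on $\TT^3$. Then $P$ is \GH{} if and only if, after a smooth change of coordinates, $\lie_x$ is a constant subspace $V\subset\R^3$ whose orthogonal projection $\pi_V$ satisfies
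\begin{align*}
  |\pi_V\xi|\geq c|\xi|^{-\rho},\qquad\forall\xi\in\Z^3\setminus0,
\end{align*}
for some $c,\rho>0$.
\begin{proof}
Hypothesis (b) holds, and only case (ii) needs comment. The deck transformation of a connected double cover of $\TT^3$ acts trivially on real cohomology. An odd closed $1$-form on such a cover is exact, and so it has zeros. Hence a Diophantine foliation of $\TT^3$ is given by a closed form $\omega$ on $\TT^3$ itself. Cohomologous nonsingular closed $1$-forms on a closed three-manifold are isotopic~\cite{lb}, so we may take $\omega$ constant. For $V=\ker\omega$, the number $|\pi_V\xi|$ is the distance from $\xi$ to the line $\R\omega$, and the stated inequality is equivalent to~\eqref{eq:dioph}.
\end{proof}
\end{Cor}

\begin{Cor} \label{cor:spheres}
Let $M$ be a closed, connected, orientable, real-analytic three-manifold and let the $X_j$ be real-analytic. Suppose that $\pi_1(M)$ is finite, or that the $X_j$ have constant rank and $H_1(M;\Z)$ is finite of odd order. Then $P$ is \GH{} if and only if H\"ormander's condition holds at every point.
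\begin{proof}
In both situations every double cover of $M$ has first Betti number zero. This excludes (ii) and (iii).
\end{proof}
\end{Cor}

\subsection{Comparison with the system of vector fields}

For the operators on $T\times\TT^m$ studied in~\cite{afr}, global hypoellipticity is equivalent to that of a system of vector fields. In general, if $P$ is \GH{} then so is the system $\{X_1,\ldots,X_N\}$, in the sense that a distribution $u$ is smooth whenever all the $X_ju$ are. The converse fails, even for a homogeneous system.

\begin{Exa}
Let $\Gamma\subset\mathrm{PSL}_2(\R)$ be a cocompact triangle group and $M=\Gamma\backslash\mathrm{PSL}_2(\R)$. Take left-invariant fields with $[H,U]=2U$, $[H,V]=-2V$ and $[U,V]=H$. The fields $H,U$ span a foliation of codimension one. It has no invariant transverse measure, because $\Gamma$ preserves no measure on the projective line. By Theorem~\ref{thm:kernel}, the operator $-H^2-U^2$ is not \GH.

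Nevertheless the system $\{H,U\}$ is \GH. If $Hu$ and $Uu$ are smooth, then so is $\Omega u$, where $\Omega\dfn H^2+2H+4VU$ is the Casimir operator. Recall from~\cite{ggp} that the eigenvalues of $\Omega$ in $L^2(M)$ form a closed discrete set. Its kernel consists of the constants and of discrete series of weight two. The multiplicity of the latter is the genus of $\Gamma\backslash\mathbb H^2$, which is zero. Since $\Omega$ commutes with the elliptic operator $\Omega+2(U-V)^2$, it is invertible on the elements of mean zero of every Sobolev space. Hence $u$ is smooth.
\end{Exa}

\subsection{On the hypotheses}

Among analytic operators~\eqref{eq:P} on closed orientable three-manifolds, our arguments leave exactly one situation undecided. It occurs when the $X_j$ generate, but do not span, a foliation with dense leaves and no invariant transverse measure. We expect that $P$ is never \GH{} in this case, but Section~\ref{sec:carleman} needs a conformal structure on the leaves. For the same reason we do not know whether Theorem~\ref{thm:kernel} holds for leaves of dimension three or more.

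\section{Vector fields in arbitrary dimension} \label{sec:entropy}

We finish with the proof of Theorem~\ref{thm:entropy}. The idea is that an orbit segment is determined, with polynomial precision, by its two endpoints.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We may assume that $n\dfn\dim M\geq2$ and that $T$ is an integer. Let $\phi_t$ be the flow, $\mu$ the invariant probability measure and $d$ a Riemannian distance. By the result recalled in Section~\ref{sec:lines} and the open mapping theorem, there is $r$ with the following property: for each smooth $f$ there is a smooth $u$ such that
\begin{align} \label{eq:birkhoff}
  \int_0^tf(\phi_sp)\,\dd s-t\int f\,\dd\mu=u(\phi_tp)-u(p),\qquad\|u\|_{\mathscr{C}^1}\leq C\|f\|_{\mathscr{C}^r},
\end{align}
for all $p$ and $t$.

The $\delta$-neighborhood of an orbit segment of duration $t$ has volume at most $C(1+t)\delta^{n-1}$. So some ball of radius $c/(1+t)$ misses the segment. Take $f$ supported in this ball, with integral $1$ and $\|f\|_{\mathscr{C}^r}\leq C(1+t)^{n+r}$. Then~\eqref{eq:birkhoff} gives
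\begin{align} \label{eq:return}
  |t|\leq C(1+|t|)^{n+r}\,d(\phi_tp,p),\qquad\forall p\in M,\ t\in\R .
\end{align}

Now let $\delta$ be small, and suppose that
\begin{align} \label{eq:ends}
  d(p,q)\leq c_1\delta^{r+1},\qquad d(\phi_Tp,\phi_Tq)\leq c_1\delta^{r+1}.
\end{align}
If the constant $c_1$ is small enough, every point of $\phi_{[0,T]}q$ is within $\delta$ of $\phi_{[0,T]}p$. Otherwise, a bump function of height $1$ and radius $\delta$ would have integral at least $c\delta$ along the first segment and integral zero along the second. By~\eqref{eq:birkhoff}, however, these integrals differ by at most $Cc_1\delta$.

For $k=0,\ldots,T$ choose $\sigma_k\in[0,T]$ with $d(\phi_kq,\phi_{\sigma_k}p)\leq\delta$ and $\sigma_0=0$. Since $\phi_1$ is Lipschitz, $d(\phi_{\sigma_k+1}p,\phi_{\sigma_{k+1}}p)\leq C\delta$. By~\eqref{eq:return} we have $|\sigma_{k+1}-\sigma_k-1|\leq C\delta T^{n+r}$, and hence $|\sigma_k-k|\leq C\delta T^{n+r+1}$. Therefore
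\begin{align*}
  d(\phi_tp,\phi_tq)\leq C\delta T^{n+r+1},\qquad\forall t\in[0,T].
\end{align*}
Take $\delta=c\,\epsilon\,T^{-n-r-1}$ with $c$ small. Then two distinct points of a $(T,\epsilon)$-separated set cannot satisfy~\eqref{eq:ends}. Covering $M\times M$ by products of sets of diameter $c_1\delta^{r+1}$, we conclude that such a set has at most $C\delta^{-2n(r+1)}$ points.
\end{proof}

\end{document}
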